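# APPROXIMATE PREDICTORS OF FIXED COMPLEXITY FOR FORWARD COMPLETE SYSTEMS WITH DELAYED INPUT

Claude

*Autonomous unpublished manuscript*

**Abstract**

Consider a locally Lipschitz control system which is globally stabilizable by locally Lipschitz state feedback in the absence of delay. We show that, for every input delay, forward completeness is necessary and sufficient for global stabilization by approximate predictors. No growth condition, input-to-state stability or local exponential stability is required. The stabilizing feedback is time-invariant and Lipschitz on bounded sets, and it uses a fixed number of successive approximations. Under the same hypotheses, the delayed system can even be globally stabilized by a finite-dimensional controller which contains no delays at all.

## 1. Introduction

This paper concerns the system

$$\dot x(t)=f(x(t),u(t-r)),\qquad x(t)\in\Re^n,\ u(t)\in U, \tag{1.1}$$

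where $r>0$, the set $U\subseteq\Re^m$ is closed and convex with $0\in U$, and $f$ is locally Lipschitz with $f(0,0)=0$. We are given a global stabilizer $u=k(x)$ for

$$\dot x(t)=f(x(t),u(t)). \tag{1.2}$$

Krstic [11] showed that, for forward complete systems, the delay is compensated by applying $k$ to the exact prediction of $x(t+r)$. This requires the solution map of (1.2). The following substitutes for the exact prediction are known.

- Karafyllis [7] introduced approximate predictors. His main result (Theorem 2.2 in [7]) assumes that $x'f(x,u)\le L|x|^2+L|u|^2$, that $k$ grows at most linearly, and that the delay-free closed loop is input-to-state stable (ISS) with linear gain. His predictors use a fixed number of successive approximations and are constructed for globally Lipschitz systems.
- Karafyllis and Krstic [8] (see also [9]) removed the growth conditions for $C^1$ systems whose delay-free closed loop is locally exponentially stable. Their feedback is hybrid, stores the input history, and uses a state-dependent number of Euler steps.
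- Sequential predictors [13,17] use only discrete delays, but require a global Lipschitz condition and an ISS property.
- Neural operator predictors [3,4] give semiglobal practical stability under an ISS hypothesis.
- Finite-dimensional controllers exist for linear systems [6]. The nonlinear results known to us require a small delay or a special structure, such as the feedforward form (see the review in [17]).

We extend these results in three ways, assuming only forward completeness and delay-free stabilizability:

- we give an error bound under which any approximate predictor yields global asymptotic stability (Theorem 2.3),
- we construct a global stabilizer which uses a fixed number of successive approximations (Theorem 2.2), and
- we construct a global stabilizer which is an ordinary differential equation (Theorem 2.2). Under the hypotheses of [8], it uses a fixed number of Euler steps.

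Section 2 states the main result and treats general approximate predictors. Section 3 provides local stabilizers, and Section 4 shows how to make any local stabilizer global. Examples are given in Section 5 and concluding remarks in Section 6.

**Notations**

* $|\cdot|$ is the Euclidean norm, and $K_\infty$, $KL$ are the usual classes of comparison functions.
* The history of a signal $y$ is $y_t(s)=y(t+s)$, $s\in[-r,0]$. The spaces $C^0$ and $L^\infty$ consist of functions on $[-r,0]$, with the (essential) supremum norm $\|\cdot\|$. Inputs always take values in $U$.
* $\pi_R$ is the projection on the closed ball of radius $R$ centered at $0$, in any dimension, and $\pi=\pi_1$.
* $\mathrm{sat}(s)=\max\{0,\min\{1,s\}\}$.
* $\phi(t,x;u)$ is the solution of (1.2) with initial state $x$ and input $u$.
* For a given $\nu\in(0,1]$, $\langle y\rangle_t=\operatorname{ess\,sup}_{0\le s\le t}e^{\nu s}|y(s)|$.
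* Differential inequalities hold almost everywhere.

## 2. Stabilization without Growth Conditions

Our hypotheses are the following.

**(H1)** System (1.2) is forward complete, i.e., its solutions exist for all $t\ge0$, for all initial states and all measurable, locally essentially bounded inputs.

**(H2)** There exist a locally Lipschitz map $k:\Re^n\to U$ with $k(0)=0$ and $\sigma\in KL$ such that the flow $\psi$ of

$$\dot x=F(x):=f(x,k(x)) \tag{2.1}$$

satisfies $|\psi(t,x)|\le\sigma(|x|,t)$ for all $x$ and $t\ge0$.

The next hypothesis is used only for additional conclusions.

**(H3)** The origin is locally exponentially stable for (2.1).

We recall the closest earlier result for comparison.

**Theorem 2.1 (Karafyllis and Krstic [8]):** *Let $U=\Re^m$, let $f,k$ be $C^1$, and assume (H1–3). Then (1.1) is globally asymptotically and locally exponentially stabilized by $u=k(z)$, $\dot z=F(z)$, where $z$ is reset at sampling times to an Euler approximation of $x(t+r)$. The number of Euler steps is a suitable locally bounded function of $(x(t),\|u_t\|)$.*

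We consider time-invariant feedback laws

$$\dot\xi(t)=g(x(t),\xi_t),\qquad u(t)=\tilde k(\xi(t))\in U,\qquad \xi(t)\in\Re^d, \tag{2.2}$$

where $g,\tilde k$ are Lipschitz on bounded sets and vanish at zero. The feedback is *finite-dimensional* if $g$ depends only on $(x(t),\xi(t))$. Put $\mathcal N(t)=|x(t)|+\|\xi_t\|+\|u_t\|$. The feedback *globally stabilizes* (1.1) if there is $\tilde\sigma\in KL$ such that, for all $x(0)\in\Re^n$, $\xi_0\in C^0$ and $u_0\in L^\infty$, the solution exists and satisfies

$$\mathcal N(t)\le\tilde\sigma(\mathcal N(0),t),\qquad t\ge0. \tag{2.3}$$

The stabilization is *locally exponential* if, in addition, there are $C,c>0$ with $\mathcal N(t)\le Ce^{-ct}\mathcal N(0)$ whenever $\mathcal N(0)$ is sufficiently small.

Our main result follows.

**Theorem 2.2:** *Assume (H2) and let $r>0$. The following statements are equivalent:*

*(a) Hypothesis (H1) holds.*

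*(b) System (1.1) is globally stabilized by a feedback (2.2).*

*(c) System (1.1) is globally stabilized by a finite-dimensional feedback (2.2).*

*The feedback in (b) can be given by a formula which involves a fixed number of successive approximations and no solution map. If (H3) also holds, then the stabilization in (b) and (c) can be made locally exponential, and the feedback in (c) can be given by a formula which involves a fixed number of Euler steps and no integral or solution map.*

**Remarks on Theorem 2.2:** The formulae are (4.1), combined with one of the three controllers of Section 3. Estimate (2.3) includes all controller states, and the controller does not know $u_0$. Example 5.2 shows that (H2) cannot be weakened to asymptotic controllability. The proof is given at the end of Section 4.

Rescaling time replaces $f$ by $rf$. **From now on we therefore take $r=1$.** We use three standard facts.

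**Fact I.** Under (H1), solutions of (1.2) are uniformly bounded for bounded times, initial states and inputs ([1]; [12, Proposition 5.1]). By Gronwall's lemma, $\phi$ is then Lipschitz on such sets. Hence there is a locally Lipschitz $\alpha\in K_\infty$, with $\alpha(s)\ge s$, such that $|\phi(t,x;u)|\le\alpha(|x|+\sup|u|)$ for $t\in[0,1]$.

**Fact II.** Under (H2) there exist a locally Lipschitz function $V$, $\underline\alpha\in K_\infty$ and $\omega\in(0,1]$ with

$$V(0)=0,\qquad V(x)\ge\underline\alpha(|x|),\qquad V(\psi(t,x))\le e^{-\omega t}V(x).$$

One can always take $V$ smooth and $\omega=1$ [16]. Along a solution of $\dot X=F(X)+d$ we have $\dot V\le-\omega V+L|d|$, where $L$ is a local Lipschitz constant of $V$.

**Fact III.** Under (H3) there exist $\rho_*\in(0,1]$ and $C_*>0$ such that, for all sufficiently small $\nu$, solutions of $\dot X=F(X)+d$ satisfy $\langle X\rangle_t\le C_*(|X(0)|+\langle d\rangle_t)$ as long as $|X|\le\rho_*$.

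To see Fact III, choose $S,\rho_*$ so that $|x|\le\rho_*$ implies $|\psi(\cdot,x)|\le1$ and $|\psi(S,x)|\le|x|/4$. Gronwall's lemma gives $|X(t+s)-\psi(s,X(t))|\le C\sup_{[t,t+s]}|d|$ for $s\le S$. Iterate this estimate with $e^{\nu S}\le2$.

We next extend the general condition of [7] to all systems satisfying (H1), (H2). The exact predicted arc is

$$\Phi(x,u)(s)=\phi(1+s,x;u(\cdot-1)),\qquad s\in[-1,0].$$

Let $L:[0,\infty)\to[1,\infty)$ be nondecreasing and locally Lipschitz. Choose it so that, on the ball of radius $\alpha(s)+1$, $L(s)$ is a Lipschitz constant for $V$, for $f(\cdot,v)$ with $|v|\le s$, and for $f(x,k(y))$ in each of $x$ and $y$. Put $\mu=L^2+L+1$ and $c(s)=s+\underline\alpha^{-1}(s)$, and choose $a\in K_\infty$ with

$$a^{-1}(s)\ge 2c(s)+s+\max_{|y|\le c(s)}|k(y)|.$$

**(A)** The map $p:\Re^n\times C^0\times L^\infty\to\Re^n$ is Lipschitz on bounded sets, and $p(x(t),y_t,u_t)$ is measurable in $t$ for continuous $x,y$ and locally bounded measurable $u$. Moreover, with $N=|x|+\|y\|+\|u\|$,

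$$|p(x,y,u)-\Phi(x,u)(0)|\le\frac{\omega}{2\mu(N)}\max\{a(N),\ \|y-\Phi(x,u)\|\}. \tag{2.4}$$

**Theorem 2.3:** *Assume (H1), (H2), (A), and put $N(t)=|x(t)|+\|\zeta_t\|+\|u_t\|$. There is $\tilde\sigma\in KL$ such that every solution of (1.1) with*

$$u=k(\zeta),\qquad\dot\zeta=F(\zeta)+\mu(N(t))\big(p(x(t),\zeta_t,u_t)-\zeta\big) \tag{2.5}$$

*satisfies $N(t)\le\tilde\sigma(N(0),t)$ for all $t\ge0$. Under (H3), the stabilization is locally exponential.*

**Remark on Theorem 2.3:** Suppose that $f,k$ are globally Lipschitz and (2.1) is globally exponentially stable. Then one may take $V(x)=\sup_{t\ge0}e^{\omega t}|\psi(t,x)|$ with small $\omega$, constant $L,\mu$, and linear $\alpha,a$. The first term in (2.4) becomes a linear tolerance, as in [7], and the proof gives global exponential stability.

**Proof of Theorem 2.3:** Hypothesis (A) gives a unique local solution. For $t\ge-1$ put

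$$X(t)=x(t+1),\qquad E=\zeta-X,\qquad W=V(X)+|E|.$$

For $t\ge0$ we have $X_t=\Phi(x(t),u_t)$, $\dot X=f(X,k(\zeta))$ and

$$\dot E=f(\zeta,k(\zeta))-f(X,k(\zeta))-\mu E+\mu(p-X).$$

Thus $\dot V\le-\omega V+L^2|E|$ and $\frac{d}{dt}|E|\le(L-\mu)|E|+\mu|p-X|$. By (2.4),

$$\dot W\le-\omega W+\tfrac\omega2\max\{a(N(t)),\|E_t\|\}. \tag{2.6}$$

We use an argument of Halanay type. Define

$$Z(t)=\max\Big\{\|u_0\|,\ \sup_{-1\le s\le t}e^{\omega s/4}W(s)\Big\}.$$

The number $e^{\omega(1-t)/4}Z(t)$ bounds $\|W_t\|$, and it bounds $\|u_0\|$ when $t\le1$. Since $|X|,|\zeta|\le c(W)$, the definition of $a$ gives

$$\max\{a(N(t)),\|E_t\|\}\le e^{\omega(1-t)/4}Z(t). \tag{2.7}$$

Integrating (2.6), we obtain

$$e^{\omega t/4}W(t)\le W(0)+\tfrac23e^{1/4}Z(t)\le Z(0)+\tfrac67Z(t).$$

Hence $Z(t)\le7Z(0)$. Also $Z(0)\le s+(1+L(s))\alpha(s)$ with $s=N(0)$. Global existence and the $KL$ estimate now follow from (2.7). Inequality (2.7) also shows that $E$ decays exponentially, so the last assertion follows from Fact III. ◁

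The second term in (2.4) suggests starting the successive approximations of [7] from the history of $\zeta$, rather than from a constant function. Given $(x,y,u)$, define

$$y^0=y,\qquad y^{j+1}(s)=x+\int_{-1}^sf\big(\pi_{\alpha(N)}y^j(\tau),u(\tau)\big)\,d\tau,$$

and define $y^l$ for non-integer $l$ by linear interpolation.

**Corollary 2.4:** *Assume (H1), (H2), and take $\omega=1$. Then the conclusions of Theorem 2.3 hold for $p(x,y,u)=y^{l}(0)$ with $l=5L(N)+1$.*

**Proof:** The projection is nonexpansive and fixes $\Phi(x,u)(s)$. Induction gives

$$|y^j(s)-\Phi(x,u)(s)|\le\frac{(L(1+s))^j}{j!}\|y-\Phi(x,u)\|.$$

For $j\ge5L$ we have $L^j/j!\le(e/5)^j\le e^{-3L}\le1/(2\mu)$, so (2.4) holds. On bounded sets, $p$ is Lipschitz in $x$, $y$, $N$ and in $u$ with respect to the $L^1$ norm. This gives the remaining requirements of (A). ◁

The number of iterations in Corollary 2.4 is bounded on bounded sets, even without (H3). The next two sections remove its dependence on the state altogether.

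## 3. Local Predictors of Fixed Complexity

A *local stabilizer* is a feedback

$$\dot w=h(x(t),w_t),\qquad u=\kappa(w)\in U,$$

with $h,\kappa$ globally Lipschitz and zero at zero, for which there exist $\rho>0$ and $\beta\in KL$ such that $N(t):=|x(t)|+\|w_t\|+\|u_t\|$ satisfies

$$N(0)\le\rho\quad\Longrightarrow\quad N(t)\le\beta(N(0),t),\qquad t\ge0. \tag{3.1}$$

Define $H(x,y)=f(\pi x,k(\pi y))$, and let $L_0\ge1$ be a Lipschitz constant of $H$ in each argument. Put $\bar F(x)=H(x,x)$ and $\mu_0=L_0+2$. Fix an integer $l\ge1$ with

$$e\mu_0L_0^l/l!\le1/4. \tag{3.2}$$

For bounded measurable $y:[-1,0]\to\Re^n$, let $p_l(x,y)=y^l(0)$, where

$$y^0=y,\qquad y^{j+1}(s)=x+\int_{-1}^sH(y^j(\tau),y(\tau))\,d\tau.$$

All our local stabilizers have the form

$$u=k(\pi\zeta),\qquad\dot\zeta=\bar F(\zeta)+\mu_0(p-\zeta). \tag{3.3}$$

In two of them the history of $\zeta$ is replaced by the classical chain of first-order lags [15],

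$$\dot q_j=J(q_{j-1}-q_j),\qquad j=1,\dots,J,\qquad q_0=\zeta. \tag{3.4}$$

Its impulse responses are $\Gamma_j(\tau)=J^j\tau^{j-1}e^{-J\tau}/(j-1)!$. We write $I_j=[-j/J,-(j-1)/J)$. The three choices of $p$ are as follows.

**(I)** The state is $w=\zeta$, and $p=p_l(x(t),\zeta_t)$.

**(II)** The state is $w=(\zeta,q_1,\dots,q_J)$, and $p=p_l(x,\hat\zeta)$. Here $\bar\psi$ denotes the flow of $\bar F$ and

$$\hat\zeta(s)=q_j+\bar\psi(s,\zeta)-\int_0^\infty\Gamma_j(\tau)\bar\psi(-\tau,\zeta)\,d\tau,\qquad s\in I_j. \tag{3.5}$$

**(III)** The state is $w=(\zeta,q_1,\dots,q_J)$, and $p=p^0$, where $p^J=x$ and $p^{j-1}=p^j+H(p^j,q_j)/J$.

Controllers (II) and (III) are finite-dimensional. The following proposition is proved in the Appendix.

**Proposition 3.1:** *Under (H2), controller (I) is a local stabilizer, and so is (II) for all sufficiently large $J$. If (H3) also holds, then (III) is a local stabilizer for all sufficiently large $J$, and all three are locally exponential.*

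Controllers (I) and (II) do not need (H3) because they are exact along trajectories of (2.1). As with sequential predictors [13], the prediction error then decays exponentially, however slowly the plant converges. The correction in (3.5) provides this exactness. The integral in it is a map of the type used in the observers of [10].

## 4. From Local to Global Stabilization

We now add $n+2$ ordinary differential equations to an arbitrary local stabilizer. The design draws on the act-and-wait idea of Insperger [5] and on the use of time variation to unite local and global controllers, due to Prieur and Praly [14]. Here the clock is a controller state, and it must itself converge to zero.

Replacing $h,\kappa$ by $\pi h,\pi\kappa$ and decreasing $\rho$, we may assume that $|h|\le1$, $|\kappa|\le1$ and $\rho\le1$. Let $K$ be a Lipschitz constant for $h$ and $\kappa$.

The design parameters are $T\ge12$, $\varepsilon,\rho_0\in(0,1]$, $\delta\in(0,1/T]$, and a locally Lipschitz scalar gain $G=G(|x|)\ge1$. The new states are a prediction $z\in\Re^n$, a clock $\theta\in\Re$ and a supervisor $\eta\in\Re$. Put $P=2T+12$, and call $\bar\theta=\theta\bmod P\in[0,P)$ the *phase*. For an interval or a point $I$, define

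$$\Pi_I=\max\{0,\ 1-\mathrm{dist}(\theta,I+P\mathbb Z)\}.$$

Set

$$A=\mathrm{sat}(\eta-1),\qquad\chi=\eta-3-\bar\theta,\qquad\lambda=\min\{\Pi_{[1,T+11]},\mathrm{sat}(\chi)\},\qquad b=\lambda\Pi_{[8,T+11]},$$

$$Q=1-\lambda\,\Pi_{T+10}\,\mathrm{sat}\Big(\frac{|z|}{\varepsilon}-1\Big),\qquad D=\mathrm{sat}\Big(\frac{|x|+|w|}{\rho_0}-1\Big).$$

The feedback is

$$\begin{aligned}
u&=(1-\lambda)\kappa(w)+b\,k(z),\\
\dot w&=(1-\lambda)h(x,w_t)-\lambda(1+|w|)w,\\
\dot z&=-\Pi_{[0,1]}\cdot(1+|z|)z+\lambda G^2\,\Pi_4\cdot(x-z)+\lambda G\,\Pi_6\,f(z,0)+bF(z),\\
\dot\theta&=AQ\big(1+(G-1)\Pi_{[3,8]}\big)-(1-A)\theta,\\
\dot\eta&=Q\big(D/4-\delta\,\pi(\eta)\big).
\end{aligned} \tag{4.1}$$

Convexity gives $u\in U$. The function $\lambda$ is Lipschitz because $\Pi_{[1,T+11]}$ vanishes where $\bar\theta$ jumps. Thus (4.1) has the form (2.2), with $\xi=(w,z,\theta,\eta)$. We keep the notation $N(t)=|x(t)|+\|w_t\|+\|u_t\|$.

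**Theorem 4.1:** *Assume (H1), (H2). For every local stabilizer, the parameters can be chosen so that (4.1) globally stabilizes (1.1). If the local stabilizer is locally exponential, then so is (4.1).*

**Remark on Theorem 4.1:** When $\lambda=0$, the local stabilizer acts. When $\lambda=1$, the controller applies zero input for one delay interval, copies $x$ into $z$, and computes the prediction in fast time. It then applies $k(z)$ until $z$ is small. The supervisor $\eta$ decides how long an initial part of this program is executed. The main difficulty is to show that partial executions can neither persist nor destabilize the system.

An *episode* is a maximal time interval on which $\lambda>0$, and a *gap* is a maximal interval on which $\lambda=0$. An episode is *regular* if it does not contain $t=0$. Within an episode, $\tau_j$ denotes the first time at which $\bar\theta=j$.

**Lemma 4.2:** *For every choice of the parameters:*

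*(a) During an episode, $\dot\theta\ge Q$ and $\dot\chi\le-\dot\theta/2$. Regular episodes begin at phase $0$, and a gap which follows an episode has length at least $T$.*

*(b) Solutions exist for all $t\ge0$. For every $R$ there is $R'$ with the following property. If $\mathcal N(t)\le R$ at the beginning of, or during, an episode, then the episode ends by time $t+R'$, and $\mathcal N\le R'$ until its end. If $\mathcal N(t)\le R$ in a gap, then $\mathcal N\le R'$ on the part of that gap in $[t,t+R]$.*

**Proof:** (a) During an episode $\eta>3$, so $A=1$ and $\dot\theta\ge Q$. Since $|\dot\eta|\le Q/2$, we get $\dot\chi\le-\dot\theta/2$. Thus $\bar\theta\in(0,T+12)$ is nondecreasing and $\chi>0$ is nonincreasing. Consequently $\lambda$ can vanish at the left endpoint only if $\bar\theta=0$ there.

At the right endpoint $\eta\ge3$. Since $\dot\eta\ge-1/T$, we have $A=1$ for the next $T$ time units. Before a new episode begins, the phase must cross $[T+12,P]$. This interval has length $T$, and $\dot\theta=1$ on it while $A=1$.

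(b) During an episode, $|z|$ is nonincreasing for $\bar\theta\le3$, and $\dot\theta=G$ for $\bar\theta\in[3,8]$. Therefore

$$\frac{dz}{d\theta}=\lambda G\,\Pi_4\cdot(x-z)\ \ \text{on }[3,5],\qquad\frac{dz}{d\theta}=\lambda\Pi_6f(z,0)\ \ \text{on }[5,7],\qquad\dot z=bF(z)\ \ \text{for }\bar\theta\ge7. \tag{4.2}$$

The part with $\bar\theta\le7$ lasts at most $7$ time units and has $|u|\le1$, so Fact I bounds $x$ there. The first equation in (4.2) then bounds $z$ up to phase $5$. The second moves $z$ along $f(\cdot,0)$ for a time of at most $\int_5^7\Pi_6\,d\theta=1$. The third moves it forward along $F$. Hence $z$ is bounded throughout the episode.

Choose $S$ with $\sigma(|z|,S)\le\varepsilon$, where $z$ is evaluated at the first time under consideration with $\bar\theta\ge7$. We have $1-Q\le b$, and $Q=1$ once the integral of $b$ from that time reaches $S$. Thus

$$\int Q\,dt\le P,\qquad\int(1-Q)\,dt\le S, \tag{4.3}$$

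and the remaining duration is at most $P+S$.

In a gap, $|u|\le1$ and $|z|$ is nonincreasing. At all times, $\frac d{dt}|w|\le1$, $\frac d{dt}|\theta|\le G$ and $|\dot\eta|\le1$. Together with Fact I, these estimates give the asserted bounds. By (a), only finitely many episodes meet a bounded interval, so solutions are global. ◁

In the next lemma it is essential that $\gamma$ does not depend on the design parameters.

**Lemma 4.3:** *There is $\gamma\in K_\infty$, with $\gamma(s)\ge s$ and depending only on $f,k,h,\kappa$, with the following property. For every $\varepsilon\in(0,1]$ and all sufficiently large $T$, there is a gain $G$ such that, for all admissible $\rho_0,\delta$, every regular episode $(t_0,t_1)$ satisfies:*

*(a) If $N(t_0)\le1$, then $Q=1$ and $N\le\gamma(N(t_0)+\varepsilon)$ on $[t_0,t_1]$.*

*(b) If $\chi\ge1$ throughout the episode, then $N(t_1)\le\gamma(\varepsilon)$.*

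**Proof:** *Step 1: Choice of $G$.* We claim that $G$ can be chosen so that, whenever $\lambda=1$ on $[\tau_1,t']$ with $t'\ge\tau_5$,

$$|z(\tau_5)-x(\tau_3)|\le\varepsilon,\qquad|x(t+1)-z(t)|\le\varepsilon\quad\text{for }\tau_7\le t\le t'. \tag{4.4}$$

Let $\Lambda\ge5$ be a nondecreasing function with $\Lambda(R)>5\max_{|y|\le R+1}|f(y,0)|$, and take $G(s)\ge\Lambda(s+1)$. Put $x_*=x(\tau_3)$ and $R=|x_*|$, and abbreviate $\Lambda(R)$ to $\Lambda$. In this step, $C$ denotes bounds which depend on $R,\varepsilon,T$, are nondecreasing in $R$, and do not depend on $\Lambda$ or $G$.

We have $u=0$ on $[\tau_1,\tau_3]$ and $\tau_3\ge\tau_1+1$. Hence $\dot x=f(x,0)$ on $[\tau_3,\tau_3+1]$. While $|x-x_*|\le1$ we have $G\ge\Lambda$, and $x$ cannot leave this ball within time $5/\Lambda\le1$. Consequently the episode spends at most $5/\Lambda$ time units in the phases $[3,8]$, and during that time

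$$|x-x_*|\le\min\{1,C/\Lambda\}.$$

Every solution of $\dot y=-(1+|y|)y$ satisfies

$$|y(t)|\le1/(e^t-1). \tag{4.5}$$

Applying this to $z$ on the phases $[0,1]$ gives $|z(\tau_3)|\le1$. By (4.2), $|z(\tau_5)|\le R+1$ and

$$|z(\tau_5)-x_*|\le e^{-\Lambda}(R+1)+C/\Lambda\le C/\Lambda.$$

Suppose that $t'\ge\tau_7$, and put $X(t)=x(t+1)$. Equation (4.2) gives $z(\tau_7)=\phi(1,z(\tau_5);0)$. Since $u=0$ on $[\tau_1,\tau_7]$, we also have $X(\tau_7)=\phi(1,x(\tau_7);0)$. Fact I yields $|X(\tau_7)-z(\tau_7)|\le C/\Lambda$. On $[\tau_7,t']$,

$$\dot X=f(X,bk(z)),\qquad\dot z=bf(z,k(z)).$$

By (H2), (4.3) and Fact I, the length of this interval and the values of $z$ and $X$ on it are bounded by $C$. Moreover, $b=1$ except on an initial interval of length at most $1/\Lambda$. Gronwall's lemma gives $|X-z|\le C/\Lambda$. Enlarging $\Lambda(R)$ so that $\Lambda\ge C/\varepsilon$ proves (4.4).

*Step 2: Proof of (a).* Write $y\lesssim s$ if $y$ is bounded by a $K_\infty$ function of $s$ which depends only on $f,k,h,\kappa$. We have

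$$\tfrac d{dt}|w|\le K(|x|+\|w_t\|),\qquad|u|\le K|w|+b|k(z)|.$$

Fact I and Gronwall's lemma, applied on successive unit intervals, give

$$N(t)\lesssim N(s)+\sup_{[s,t]}b|k(z)|\qquad\text{for }0\le t-s\le8. \tag{4.6}$$

If the episode ends at a phase not exceeding $7$, then $b=0$, $Q=1$, and (4.6) suffices.

Otherwise, let $t'$ be the first time in the episode with $\bar\theta(t')=\bar\theta(t_1)-2\in(5,T+10]$. Since $\chi(t_1)\ge0$, Lemma 4.2(a) gives $\chi\ge1$ up to time $t'$. Hence $\lambda=1$ on $[\tau_1,t']$.

Put $s_0=N(t_0)+\varepsilon\le2$. By (4.6), $|x(\tau_3)|\lesssim s_0$. By (4.4) and (4.2), $|z|\lesssim s_0$ on $[\tau_5,t_1]$. In particular, $b|k(z)|\lesssim s_0$ throughout the episode, and $|z(\tau_7)|\le R_0$ for a constant $R_0$ independent of the parameters.

If the episode reaches phase $T+9$, then $b=\dot\theta=1$ on the phases $[9,T+7]$. Thus $|z|\le\sigma(R_0,T-2)\le\varepsilon$ from then on, provided $T$ is large. It follows that $Q=1$ throughout, and $t_1-t'\le2$.

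Now (4.6) gives $N\lesssim s_0$ up to time $\min\{t_1,\tau_7+1\}$. On $[\tau_7+1,t']$, if this interval is nonempty, the same estimate follows from (4.4), because $|w|$ is nonincreasing and $|u|\le|k(z)|$ there. Finally, (4.6) extends it to $[t',t_1]$.

*Step 3: Proof of (b).* In this case $\lambda=\Pi_{[1,T+11]}$. Hence (4.4) holds with $t'=\tau_{T+11}=t_1-1$.

We claim that $|z(\tau_{T+10})|\le2\varepsilon$. Otherwise $\dot\theta=|\bar\theta-T-10|$ near $\tau_{T+10}$. The phase would then reach an equilibrium of this Lipschitz equation in finite time, which is impossible.

On $[\tau_{T+10},t']$ we therefore have $|z|\le\sigma(2\varepsilon,0)$. By (4.5), we also have $|w|\le1/(e^T-1)\le\varepsilon$ there, for large $T$. This interval has length at least $1$, because $\dot\theta\le1$ on it. Using (4.4) at time $t'-1$, we get $N(t')\lesssim\varepsilon$. Then (4.6) gives $N(t_1)\lesssim\varepsilon$. ◁

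**Proof of Theorem 4.1:** Choose $\rho_1,\rho_2,\rho_0,\varepsilon>0$, in this order, so that

$$\gamma(2\rho_1)\le\rho,\qquad\beta(\rho_2,0)\le\rho_1,\qquad\rho_0=\frac{\rho_2}{3(2+K)},\qquad\beta(\gamma(2\varepsilon),0)\le\rho_0.$$

We may assume that $\beta(s,0)\ge s$, so $\varepsilon\le\gamma(2\varepsilon)\le\rho_0\le\rho_2\le\rho_1\le\rho$. Next choose $T$ and $G$ as in Lemma 4.3, with $\beta(\rho,T)\le\varepsilon$. Finally, put

$$M=1+\max_{|x|\le1,\ |v|\le1}|f(x,v)|,\qquad c_0=\frac{\rho_0}{4M},\qquad\delta=\min\Big\{\frac{c_0}{20},\frac1T\Big\}.$$

Consider a solution with $\mathcal N(0)\le R$. Call $t$ a *capture time* if $\lambda(t)=0$ and $N(t)\le\rho_2$.

*Step 1: Capture occurs within a time bounded in terms of $R$.*

Suppose that $[t-3,t]$ lies in a gap and $N(t)>\rho_2$. Put $y=|x|+|w|$. Since $N(t)\le(2+K)\max_{[t-1,t]}y$, we have $y>3\rho_0$ at some time in $[t-1,t]$. On $[t-2,t]$ we have $\dot y\le M$ whenever $y\le1$. Hence $y\ge2\rho_0$, and so $D=1$, during the preceding $\rho_0/M$ time units. This proves

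$$\tfrac14\int_{t-3}^tD\,ds\ge c_0. \tag{4.7}$$

Let $\ell=\ell(t)$ be the total length of the gaps within $[0,t]$. By Lemma 4.2, $\ell(t)\to\infty$. At most $\ell/T+1$ episodes and $\ell/T+2$ gaps meet $[0,t]$. These gaps contain at least $\ell/3-\ell/T-2\ge\ell/4-2$ nonoverlapping subintervals of $[0,t]$ of length $3$. Also, (4.3) and $P\le3T$ give $\int_0^tQ\,ds\le4\ell+3T$.

As long as no capture has occurred, (4.7) therefore yields

$$\eta(t)\ge-R+c_0(\ell/4-2)-\delta(4\ell+3T)\ge\delta\ell-R-4.$$

Suppose that $\ell$ reaches $\ell^*=(R+P+8)/\delta$ before capture. From then until capture, $\eta\ge P+4$, so $A=1$ and $\chi\ge1$. Unless capture occurs first, a regular episode begins within $T$ further time units. By Lemma 4.3(b), its endpoint is a capture time.

Thus there is a first capture time $t_c$, and $\ell(t_c)\le\ell^*+T$. At most $\ell^*/T+2$ episodes precede it. Repeated use of Lemma 4.2(b) bounds $t_c$ in terms of $R$.

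*Step 2: After capture, the supervisor switches off.*

If $\lambda=0$ on $[t_c,t_c+T]$, put $t_d=t_c+T$. Otherwise an episode begins in this interval, with $N\le\rho_1$ by (3.1). By Lemma 4.3(a), it lasts at most $P$ time units and ends with $N\le\gamma(2\rho_1)\le\rho$. In that case let $t_d$ be $T$ time units after its end.

In both cases $t_d\le t_c+2T+P$, the time $t_d$ lies in a gap, and $N\le\beta(\rho,T)\le\varepsilon$ for the rest of that gap.

An episode which begins with $N\le\varepsilon$ has $Q=1$ and $N\le\gamma(2\varepsilon)$ throughout. The following gap has $N\le\beta(\gamma(2\varepsilon),0)\le\rho_0$. If that gap ends, it ends with $N\le\beta(\rho,T)\le\varepsilon$. By induction,

$$N\le\rho_0,\qquad D=0,\qquad Q=1,\qquad\dot\eta=-\delta\pi(\eta)\qquad\text{for all }t\ge t_d.$$

After a further time bounded in terms of $R$, we have $|\eta|\le1$. From then on $\lambda=A=0$, the pair $(x,w)$ follows the local closed loop, and

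$$\dot\eta=-\delta\eta,\qquad\dot\theta=-\theta,\qquad\dot z=-\Pi_{[0,1]}\cdot(1+|z|)z. \tag{4.8}$$

Here $\Pi_{[0,1]}\ge1/2$ once $|\theta|\le1/2$. Together with (3.1) and Lemma 4.2, this shows that $\mathcal N$ is bounded and tends to zero, uniformly for $\mathcal N(0)\le R$.

*Step 3: Stability.*

If $\mathcal N(0)$ is sufficiently small, then the solution of the local closed loop, together with (4.8), has $D=\lambda=A=0$ for all $t\ge0$. By uniqueness it is the solution of (1.1), (4.1). This proves Lyapunov stability and the assertion on local exponential stability.

Stability, uniform boundedness and uniform attractivity give (2.3), by the standard construction of a $KL$ bound (as in [12, Proposition 2.5]). ◁

**Proof of Theorem 2.2:** Clearly (c) implies (b). Statement (b) implies (a), as observed in [7]. Indeed, on $[0,r]$ the plant is driven by the arbitrary input $u_0$, and existence on this interval for all data gives forward completeness.

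Assume (a), and combine Theorem 4.1 with Proposition 3.1. Controller (I) gives (b) with a fixed number of successive approximations. Controller (II) gives (c), since (4.1) introduces no delays. Under (H3), controllers (I) and (III) give the remaining assertions. ◁

## 5. Illustrating Examples

**Example 5.1:** Consider

$$\dot x_1=x_1x_2,\qquad\dot x_2=x_2-x_1^4+u(t-r).$$

Without delay, the derivative of $x_1^4/4+x_2^2/2$ is $x_2^2+x_2u$. Hence (H1) holds, and LaSalle's principle gives (H2) with $k(x)=-2x_2$.

The system is not globally Lipschitz. The growth condition of [7] fails, because $x'f(x,0)=x_1^4-x_1^2+1$ when $x_2=-1$. Moreover, $x_1(t)=x_1(0)\exp(\int_0^tx_2)$, so no input gives exponential convergence when $x_1(0)\ne0$. Thus Theorem 2.1 does not apply for any choice of $k$.

Theorem 2.2 applies for every $r>0$. For $r=1$, one can take $L_0=5$, $\mu_0=7$ and $l=16$ in (3.2). Sixteen successive approximations therefore suffice in (4.1) for all initial conditions. ◁

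**Example 5.2:** The following version of Artstein's example [2] shows that (H2) cannot be replaced by global asymptotic controllability. For $x\in\mathbb C\cong\Re^2$ and $u\in\Re$, let

$$f(x,u)=\frac{ux^2}{1+|x|^2}.$$

This system is forward complete, and $\frac d{dt}(1/x)=-u/(1+|x|^2)$. With a sign chosen according to the initial state, $u=\pm\min\{1,|x|\}$ drives $|x|$ monotonically to zero.

However, the circle $\{\mathrm{Im}(1/x)=1\}\cup\{0\}$ is invariant under every input. A globally stabilizing feedback (2.2), started with $\xi_0=0$ and $u_0=0$, would give a homotopy from the identity of this circle to a map which is not surjective. No such homotopy exists. ◁

## 6. Concluding Remarks

Approximate predictors need no hypotheses beyond those of the exact predictor. Whenever a delay-free stabilizer exists, forward completeness is equivalent to global stabilizability under any input delay. The stabilizer can be chosen time-invariant, and either explicit with a fixed number of successive approximations or finite-dimensional.

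Some limitations remain. Without (H3), the finite-dimensional controller uses the delay-free flow $\bar\psi$ in (3.5), and we do not know whether this can be avoided. The parameters of (4.1) are conservative, and the plant runs in open loop during parts of an episode, so (2.5) is the more natural choice when memory and computation are available. Sampled measurements, which are covered in [8], have not been considered here.

## Appendix

**Proof of Proposition 3.1:** Put $c=2L_0+1$ and let $J\ge4c$. The map $\bar\psi(-\tau,\cdot)$ has Lipschitz constant $e^{2L_0\tau}$. Hence the integral in (3.5) converges, and all three controllers are globally Lipschitz.

We first replace the plant by $\dot x=f(\pi x,u(t-1))$, for which all closed-loop solutions are global. Let $N_0=N(0)\le1$. Fix $\nu\in(0,1]$, small enough for Fact III if (H3) is assumed, and put $\rho_*=1$ otherwise. Constants $C$ are independent of time and of the initial condition. Constants $C'$ are also independent of $J$.

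Put $X(t)=x(t+1)$, $E=\zeta-X$ and $B=\langle p-X\rangle_t$. On $[0,1]$, the signals $x,X,w,p$ are bounded by $CN_0$. For $t\ge0$ we have $\dot X=H(X,\zeta)$, so (3.3) gives $\frac d{dt}|E|\le-2|E|+\mu_0|p-X|$. Thus

$$\langle E\rangle_t\le CN_0+\mu_0B. \tag{A1}$$

Set $\hat\zeta=\zeta_t$ in case (I), and $\hat\zeta=q_j$ on $I_j$ in case (III). In all cases, define for $t\ge1$

$$\Delta(t)=\|\hat\zeta-\zeta_t\|,\qquad\hat\Delta=\sup_{1\le s\le t}e^{\nu s}\Delta(s).$$

*Step 1: Successive approximations.* For $t\ge1$ and $s\in[-1,0]$,

$$X(t+s)=x(t)+\int_{-1}^sH(X(t+\tau),\zeta(t+\tau))\,d\tau.$$

The errors $d_j(s)=|y^j(s)-X(t+s)|$ of the iterates started from $\hat\zeta$ satisfy

$$d_0\le\|E_t\|+\Delta,\qquad d_{j+1}(s)\le L_0\int_{-1}^s(d_j(\tau)+\Delta)\,d\tau.$$

By induction, $d_l(0)\le(L_0^l/l!)\|E_t\|+2e^{L_0}\Delta$. In cases (I) and (II), (3.2) and (A1) therefore give

$$B\le CN_0+B/4+2e^{L_0}\hat\Delta. \tag{A2}$$

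In case (I) we have $\hat\Delta=0$, so $B\le CN_0$.

*Step 2: The chain of lags.* Let $\tilde F=\bar F$ in case (II) and $\tilde F=0$ in case (III), and let $\tilde\psi$ be the flow of $\tilde F$. In both cases, $\hat\zeta$ is given by (3.5) with $\tilde\psi$ in place of $\bar\psi$. Put $v=\dot\zeta-\tilde F(\zeta)$. We claim that

$$\hat\Delta\le CN_0+e^{3c}\sqrt{2/J}\,\langle v\rangle_t. \tag{A3}$$

For this proof, define $\zeta(s)=\tilde\psi(s,\zeta(0))$ for $s<0$, so that $v=0$ there. The functions

$$\tilde q_j(t)=q_j(t)-\int_0^\infty\Gamma_j(\tau)\zeta(t-\tau)\,d\tau$$

solve (3.4) with zero input. Hence $|\tilde q_j(t)|\le CN_0e^{-t}$.

Fix $t\ge1$, and put $Y(\tau)=\zeta(t-\tau)-\tilde\psi(-\tau,\zeta(t))$ and $\bar v=e^{-\nu t}\langle v\rangle_t$. Then $Y(0)=0$ and $|Y'|\le2L_0|Y|+\bar ve^\tau$. Comparison with $\bar v(e^{c\tau}-e^\tau)/(2L_0)$ bounds $|Y|$ by this function. Therefore $|Y'(\tau)|\le\bar ve^{c\tau}$.

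For $s\in I_j$, formula (3.5) gives

$$\hat\zeta(s)-\zeta(t+s)=\tilde q_j(t)+\int_0^\infty\Gamma_j(\tau)\big(Y(\tau)-Y(-s)\big)\,d\tau,$$

and $|Y(\tau)-Y(-s)|\le\bar ve^{c(\tau+1)}|\tau+s|$. The probability density $\Gamma_j$ has mean $j/J$ and variance $j/J^2$. We have

$$\int_0^\infty\Gamma_j(\tau)(\tau+s)^2d\tau\le\frac2J,\qquad\int_0^\infty\Gamma_j(\tau)e^{2c\tau}d\tau=\Big(1-\frac{2c}J\Big)^{-j}\le e^{4c}.$$

The Cauchy–Schwarz inequality proves (A3).

In case (II), $v=\mu_0(p-X-E)$, so $\langle v\rangle_t\le CN_0+\mu_0(1+\mu_0)B$. For sufficiently large $J$, (A2) and (A3) give $B\le CN_0$.

*Step 3: The Euler scheme.* In case (III), the errors $d_j=|p^j-X(t-j/J)|$ satisfy $d_J=0$ and

$$d_{j-1}\le\Big(1+\frac{L_0}J\Big)d_j+\frac{L_0}J\Big(\Delta+\frac{\|\dot X_t\|}J\Big).$$

Hence, for $t\ge1$,

$$|p-X(t)|\le e^{L_0}\big(\Delta+\|\dot X_t\|/J\big). \tag{A4}$$

While $|X|\le\rho_*$, we have $\dot X=F(X)+d$ with $|d|\le L_0|E|$. Fact III and (A1) give $\langle X\rangle_t\le CN_0+C'B$. The differential equations then give $\langle\dot X\rangle_t+\langle\dot\zeta\rangle_t\le CN_0+C'B$. Since $v=\dot\zeta$, (A3) and (A4) yield $B\le CN_0+C'J^{-1/2}B$. Thus $B\le CN_0$ for sufficiently large $J$.

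*Step 4: Conclusion.* In all three cases, (A1) gives $|E(t)|\le CN_0e^{-\nu t}$ as long as $|X|\le\rho_*$. By Fact II, $\dot V\le-\omega V+CN_0e^{-\nu t}$ along $X$. Therefore

$$\underline\alpha(|X(t)|)\le CN_0e^{-\min\{\omega,\nu\}t/2}.$$

For sufficiently small $N_0$, it follows that $|X|<\rho_*$ and $|x|\le1$ for all $t\ge0$. The solution of the modified plant is then the solution of (1.1).

Finally, $\zeta=X+E$, $u=k(\pi\zeta)$, and (3.4) is an exponentially stable linear system driven by $\zeta$. This gives (3.1). Under (H3), Fact III gives $|X(t)|\le CN_0e^{-\nu t}$, and hence $N(t)\le CN_0e^{-\nu t}$. ◁
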